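\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{algorithm}{Algorithm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\uu}{\underline{u}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TVF}{\mathrm{TVF}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{The continuum limit of discrete constrained total variation flows\\ and its sharp Osgood threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study discrete total variation flows with values in a closed manifold as the mesh size $h$ tends to zero. The difficulty is that the discrete energies are not semiconvex uniformly in $h$. For every target and every space dimension, we prove that the discrete Giga--Kobayashi model and the scheme of Giga, Sakakibara, Taguchi and Uesaka converge to any solution of the $\ell^1$-anisotropic continuum flow whose modulus of continuity satisfies the Osgood condition $\int_0^1dr/\omega(r)=\infty$. For Lipschitz solutions the error has the optimal order $h$. An isotropic version of the scheme converges with order $h^{1/3}$ to the $1$-harmonic map flow from any Lipschitz datum, as long as that flow stays regular. The Osgood condition is sharp: for every other modulus, discrete flows into spheres or $SO(3)$ can create a jump that survives in the limit.
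\end{abstract}

\section{Introduction}

This paper concerns the continuum limit of the discrete Giga--Kobayashi (GK) model \cite{GK,Ta}, which is the gradient flow of the total variation among piecewise constant maps with values in a manifold $M\subset\RR^\ell$.

The continuum problems in question are the constrained total variation (TV) flows
\[
(\TVF_p;v_0)\qquad
\left\{
\begin{array}{ll}
\partial_tv=\pi_v(\dv Z)&\text{in }(0,T)\times\Omega,\\
Z\cdot\nu^\Omega=0&\text{on }(0,T)\times\partial\Omega,\\
v|_{t=0}=v_0&\text{in }\Omega,
\end{array}\right.
\qquad
Z_j=\begin{cases}\partial_jv/|\partial_jv|&(p=1),\\ \partial_jv/|\nabla v|&(p=2).\end{cases}
\]
Here $\Omega\subset\RR^k$ is a cube with outer normal $\nu^\Omega$, and $\pi_m$ is the orthogonal projection onto $T_mM$. The case $p=2$ is the $1$-harmonic map flow. The case $p=1$ is its $\ell^1$-anisotropic counterpart, and is the formal limit of the GK model on cubic grids.

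Giga, Sakakibara, Taguchi and Uesaka \cite{GSTU} introduced a time discretization of the GK model in which every step is a convex problem, and proved its convergence on a fixed mesh. They left open whether the model approaches the continuum flow under mesh refinement, and expected that it does. Our aim is to decide this question for continuous solutions. The answer depends on their modulus of continuity, and we find the exact threshold.

\subsection{Applications in science and engineering}
Flows into $S^2$ are used to denoise the chromaticity of color images \cite{TSC}. Flows into $SO(3)$ describe crystal orientation in models of grain growth \cite{KW}. In both settings jumps have a meaning, as edges or as grain boundaries. It therefore matters whether a computed jump belongs to the equation or was produced by the grid.

\subsection{Mathematical analysis}
For $p=2$, local Lipschitz solutions with small data were constructed in \cite{GKY}. Giacomelli, {\L}asica and Moll \cite{GLM19} proved local existence and uniqueness for all Lipschitz data on convex domains, and global existence for nonpositively curved targets. In one space dimension they proved global existence for general targets \cite{GLM25}. Solutions with jumps were obtained for the circle and for a hyperoctant of a sphere in \cite{GMM13,GMM14}, and for $k=1$ in \cite{GLM25}. These works measure jumps by the geodesic distance, whereas the GK model uses the chord. The continuum energy is in general not geodesically semiconvex \cite{GLM25}, so the abstract stability theory of gradient flows is not available.

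\subsection{Numerical analysis and computation}
For scalar functions without a constraint, a solution of the discrete model on a cubic grid solves the $\ell^1$-flow exactly, and convergence follows from $L^2$-contractivity \cite{LMM,GGO}. Error estimates for unconstrained isotropic problems are given in \cite{WL,BNS}. Regularized finite element methods for spheres were studied in \cite{BFP}. As recorded in \cite{GSTU}, gaps in the passage to the $1$-harmonic limit were pointed out in \cite{GMM13}.

For general targets, \cite[Theorem 1]{GSTU} bounds the distance between the scheme and the GK model by $C_h\sqrt\tau$, where $\tau$ is the time step. The constant $C_h$ grows like $\exp(CTh^{-1-k/2})$. We know of no earlier error estimate between a spatial discretization and a constrained TV flow with a general target.

\subsection{Contribution of this paper}

\subsubsection{Convergence and error estimate}
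Let $M$ be any closed manifold, let $k\ge1$, and let $0\le\tau\le h^2$, where $\tau=0$ stands for the time-continuous model. Theorem~\ref{thm:error} shows that the discrete solutions converge uniformly to any solution of $(\TVF_p;v_0)$ whose spatial modulus of continuity $\omega$ satisfies
\begin{equation}\label{eq:osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
For Lipschitz solutions the error in $L^\infty(0,T;L^2)$ is $O(h)$ for the GK energy, and $O(h^{1/3})$ for an isotropic discrete energy. There is no assumption on the curvature of $M$, on the range of $v$, or on its facets, and the energy is not regularized. Together with \cite{GLM19}, this gives a convergent method for the $1$-harmonic map flow from every Lipschitz datum, up to the blow-up time.

\subsubsection{Sharpness}
Theorem~\ref{thm:sharp} shows that convergence fails for every modulus that violates \eqref{eq:osgood}, already for $k=1$ and $M=S^1$. For every H\"older exponent below $1$, it fails even if the discrete datum is obtained by sampling $v_0$.

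The following heuristic explains the threshold. Along a monotone circle-valued profile the flux equals $1$, but a jump of the angle from $-a$ to $a$ transmits only the flux $\cos a$. The deficit pushes apart the two adjacent facets, whose length is about $\omega^{-1}(a)$. Hence $a'\approx a^2/(2\omega^{-1}(a))$, and a solution of this equation can leave $0$ exactly when \eqref{eq:osgood} fails. The mechanism is akin to staircasing in the Perona--Malik scheme \cite{Es,CG}.

\subsubsection{Method}
As in \cite{GSTU,GGO}, we add evolutionary variational inequalities for the discrete solution $u$ and for $v$. The constraint leaves the remainder
\[
\int|u-v|^2\bigl(|\nabla_hu|+|\nabla v|\bigr).
\]
The uniqueness proof in \cite{GLM19} controls such a term by Lipschitz bounds on both solutions. Here only an $L^1$ bound on $\nabla_hu$ is known. The main new step is to estimate the remainder on each set $\{|u-v|>\mu\}$ by comparison with a regularization of $v$ adapted to the level $\mu$. This requires $u-v$ to stay uniformly small, which we prove by De Giorgi's iteration; see \cite{DGK} for its use with the scalar TV flow. For $p=2$ we also use Kuznetsov's doubling of variables \cite{Ku}, and a mollification argument as in \cite{WL}.

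\subsubsection{Limitations}
We treat uniform cubic grids and solutions without jumps. For $p=1$, solutions to which Theorem~\ref{thm:error} applies exist for all Lipschitz data if $k=1$ or $M=S^1$, and for the further data listed in Corollary~\ref{cor:lip}. We do not know whether they exist for \emph{every} Lipschitz datum when $k\ge2$ and $\dim M\ge2$. In that generality the result for $p=1$ is conditional on the regularity of the continuum solution.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} defines the flows. Section~\ref{sec:scheme} contains the scheme and the error estimate. Section~\ref{sec:counter} gives the counterexample. Appendix~\ref{sec:exist} supplies solutions of the anisotropic flow.

\section{Preliminaries}\label{sec:prelim}

\subsection{Submanifolds and moduli of continuity}
Let $M\subset\RR^\ell$ be a smooth, compact, connected submanifold without boundary, and put $\pi_m^\perp=I-\pi_m$. For $m,m'\in M$,
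\begin{equation}\label{eq:geom}
|\pi_m-\pi_{m'}|\le C|m-m'|,\qquad |\pi_m^\perp(m'-m)|\le C_M|m'-m|^2 .
\end{equation}
A geodesic $\gamma(s)=\exp_m(sV)$ satisfies $|\gamma'|=|V|$ and $|\gamma''|\le C|V|^2$.

A \emph{modulus} is a continuous concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(r)\ge r$. The last condition is a normalization, achieved by adding $r$. We call $\omega$ \emph{Osgood} if \eqref{eq:osgood} holds. The function
\[
L(a):=a/\omega^{-1}(a)\ge1
\]
is nonincreasing. By Fubini's theorem $\int_0^1\frac{ds}{sL(s)}=\int_0^{\omega^{-1}(1)}\bigl(\frac1{\omega(r)}-1\bigr)dr$. Thus $\omega$ is Osgood if and only if $\int_0^1\frac{ds}{sL(s)}=\infty$.

\subsection{Finite-dimensional spaces}
Let $\Omega=(-1,1)^k$. Even reflection across its faces turns a map on $\Omega$ into a map on the torus $\TT=(\RR/4\mathbb Z)^k$ with the same modulus. We work on $\TT$ and regard the Neumann problem as the case of reflection-symmetric maps. Unmarked integrals are over $\TT$, and $\|\cdot\|$ and $\inner\cdot\cdot$ refer to $L^2(\TT)$.

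Let $h=1/N$ with $N\in\mathbb N$. Let $H_h$ be the space of $\RR^\ell$-valued maps that are constant on each cell of the grid $h\mathbb Z^k$, and let $M_h\subset H_h$ consist of the $M$-valued maps. Tangent spaces, projections and the exponential map $\Exp$ of $M_h$ are defined pointwise.

Fix $p\in\{1,2\}$, with dual exponent $p'$. For $A=(A_1,\dots,A_k)\in(\RR^\ell)^k$, let $|A|_p$ be the $\ell^p$-norm of $(|A_1|,\dots,|A_k|)$, and put $TV_p(f)=\int|Df|_p$. For any $f\in L^1(\TT)$ and $\sigma\in\{\pm1\}^k$, define
\[
(D^\sigma f)_j(x)=\sigma_j\frac{f(x+\sigma_jhe_j)-f(x)}h,\qquad
E_h(f)=2^{-k}\sum_\sigma\int|D^\sigma f|_p .
\]
If $p=1$ and $f\in H_h$, then $E_h(f)=TV_1(f)$ is the energy of the GK model. If $p=2$, it is a symmetric version of the usual isotropic finite difference total variation.

Given $b\in\{\pm he_1,\dots,\pm he_k\}$, we write $f'(x)=f(x+b)$ and $[f]=f'-f$ in Section~\ref{sec:scheme}. Set
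\[
|\nabla_hf|=h^{-1}\sum_b|[f]| .
\]
This quantity is pointwise comparable to $\sum_\sigma|D^\sigma f|_p$. For piecewise constant $f$ its integral is $2|Df|(\TT)$. For every $f$,
\begin{equation}\label{eq:supp}
\int|\nabla_hf|\le2\int_{\{f\ne0\}}|\nabla_hf| .
\end{equation}

The subgradients of $E_h|_{H_h}$ at $y\in H_h$ are the maps $-\dv_hz$, where $z=(z^\sigma)_\sigma$ and
\begin{equation}\label{eq:z}
z^\sigma\in(H_h)^k,\qquad |z^\sigma|_{p'}\le1,\qquad z^\sigma\cdot D^\sigma y=|D^\sigma y|_p .
\end{equation}
Here $\dv_hz=2^{-k}\sum_{\sigma,j}(D^{-\sigma}z_j^\sigma)_j$, so that $|\dv_hz|\le2k/h$. For \emph{every} $\varphi\in L^2(\TT;\RR^\ell)$,
\begin{equation}\label{eq:B}
B(\varphi):=-\inner{\dv_hz}\varphi=2^{-k}\sum_\sigma\int z^\sigma\cdot D^\sigma\varphi,\qquad
|B(\varphi)|\le E_h(\varphi),\qquad B(y)=E_h(y).
\end{equation}

\subsection{Discrete and continuum constrained TV flows}

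\begin{definition}\label{def:GK}
A \emph{discrete flow} with datum $u_0\in M_h$ is a curve $u\in W^{1,2}(0,T;M_h)$ with $u(0)=u_0$ and $\partial_tu\in-\pi_u\partial E_h(u)$ for a.e.\ $t$.
\end{definition}

For $p=1$ and symmetric maps this is the GK model on $\Omega$. That model has a unique global solution for every datum \cite{GK,Ta}; see \cite[Proposition 2]{GSTU}.

\begin{definition}\label{def:sol}
Let $v\in C([0,T]\times\TT;M)$ satisfy $v(0)=v_0$, $\partial_tv\in L^2((0,T)\times\TT)$ and $\nabla v\in L^\infty(0,T;L^1)$. We call $v$ a \emph{solution} of $(\TVF_p;v_0)$ if for a.e.\ $t$ there is a measurable field $Z$ with
\[
Z_j\in T_vM,\qquad |Z|_{p'}\le1,\qquad Z\cdot\nabla v=|\nabla v|_p,\qquad
\inner{\partial_tv}\varphi=-\int Z\cdot\nabla(\pi_v\varphi)
\]
for all smooth $\varphi$. It \emph{has modulus} $\omega$ if $|v(t,x)-v(t,\tilde x)|\le\omega(|x-\tilde x|)$ for all $t,x,\tilde x$.
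\end{definition}

After reflection, the regular solutions of \cite[Definition 1]{GLM19} are solutions in this sense, with $p=2$ and a linear modulus.

Differentiating $\pi_v^2=\pi_v$ gives $\pi_v(\partial_j\pi_v)\pi_v=0$. Hence $\mathbf n:=-\sum_j(\partial_j\pi_v)Z_j$ is normal to $M$ at $v$, and
\begin{equation}\label{eq:weak}
\inner{\partial_tv}\varphi+\int Z\cdot\nabla\varphi=\int\mathbf n\cdot\varphi,\qquad|\mathbf n|\le C|\nabla v|_p .
\end{equation}
By mollification, \eqref{eq:weak} holds for all $\varphi\in W^{1,1}\cap L^\infty$.

We fix $\delta_0\in(0,1]$, depending only on $k$ and $M$, such that $C_M\delta_0\le\frac14$, $\delta_0|\mathbf n|\le\frac12|\nabla v|_p$, and the nearest point projection onto $M$ is smooth on the closed $\delta_0$-neighborhood of $M$. Put $\delta=\delta_0/4$.

\section{Numerical scheme}\label{sec:scheme}

\subsection{Definition}
For $p=1$ the following is the scheme of \cite{GSTU}. For $p=2$ only the energy is changed.

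\begin{algorithm}[$(\mathrm{MM}_{loc};\tau,u_0)$]
Let $\tau>0$ and $u^{(0)}=u_0\in M_h$. For $n\ge0$:
\begin{enumerate}
\item Let $X^{(n)}$ minimize $\tau E_h(u^{(n)}+X)+\frac12\|X\|^2$ among $X\in T_{u^{(n)}}M_h$.
\item Put $u^{(n+1)}=\Exp_{u^{(n)}}(X^{(n)})$.
\end{enumerate}
\end{algorithm}

For $n\tau\le t<(n+1)\tau$, we define the Rothe interpolation $u$ and four auxiliary maps by
\[
u(t)=\Exp_{u^{(n)}}\bigl((t/\tau-n)X^{(n)}\bigr),\quad
\uu=u^{(n)},\quad X=X^{(n)},\quad y=\uu+X,\quad W=X/\tau .
\]
For $\tau=0$, let $u$ be a discrete flow as in Definition~\ref{def:GK}, and put $\uu=y=u$, $X=0$ and $W=\partial_tu$. In both cases we call $u$ the \emph{discrete solution}.

\subsection{Stability and convergence}
From now on, in this section, $v$ is a solution on $[0,T]$ with modulus $\omega$, and
\begin{equation}\label{eq:K}
0\le\tau\le h^2,\qquad
E_h(u_0)+\|\nabla v\|_{L^\infty(0,T;L^1)}+\int_0^T\|\partial_tv\|^2dt\le K .
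\end{equation}
We write $w=u-v$. Positive constants $c,C$ depend only on $k,M,T,K$. We assume that $h$ is smaller than a constant depending on $k$ and $M$.

\subsubsection{Rothe interpolation and energy dissipation}

\begin{proposition}\label{prop:basic}
For a.e.\ $t$ there is $z$ satisfying \eqref{eq:z} such that $W=\pi_{\uu}\dv_hz$. Pointwise,
\begin{equation}\label{eq:point}
|u-\uu|\le|X|=\tau|W|\le2kh,\qquad|\partial_tu-W|\le C\tau|W|^2,\qquad|\partial_tu-\pi_u\dv_hz|\le C .
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
\sup_{t\le T}\bigl(E_h(u)+E_h(y)\bigr)+\int_0^T\|W\|^2dt\le C .
\end{equation}
\end{proposition}

\begin{proof}
The formula for $W$ is the optimality condition if $\tau>0$, and the definition if $\tau=0$. It gives $|W|\le2k/h$. The first two estimates in \eqref{eq:point} follow from the bounds on geodesics. The third follows from $\tau|W|^2\le4k^2$ and $|\pi_u-\pi_{\uu}|\le Ch$.

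Let $\tau>0$. By \eqref{eq:B}, $\tau\|W\|^2=-B(X)\le E_h(u^{(n)})-E_h(y)$. Since $|u^{(n+1)}-y|\le C|X|^2$, we also have
\[
E_h(u^{(n+1)})\le E_h(y)+Ch^{-1}\|X\|^2\le E_h(y)+Ch\tau\|W\|^2 .
\]
For small $h$ it follows that $E_h(u^{(n+1)})+\frac\tau2\|W\|^2\le E_h(u^{(n)})$. Summation over $n$ and the bound $|u-\uu|\le2kh$ give \eqref{eq:energy}. For $\tau=0$, the chain rule for convex functions gives $\frac d{dt}E_h(u)=-\|W\|^2$.
\end{proof}

\subsubsection{Error estimate}
Put $\eps=h$ if $p=1$, and $\eps=h^{1/3}$ if $p=2$.

\begin{theorem}[Error estimate]\label{thm:error}
Let $v$ be a solution of $(\TVF_p;v_0)$ on $[0,T]$ with an Osgood modulus $\omega$. Let $u$ be a discrete solution, and assume \eqref{eq:K}. There are positive constants $\delta_1(k,M)$, $C_0(k,M,T,K)$ and $\eta_0(k,M,T,K,\omega)$ with the following property. If
\[
\|u_0-v_0\|_{L^\infty}\le\delta_1\qquad\text{and}\qquad\eta:=\|u_0-v_0\|+\omega(\eps)\le\eta_0,
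\]
then
\begin{equation}\label{eq:error}
\sup_{t\le T}\|u(t)-v(t)\|\le\mathcal E(\eta),\qquad\text{where}\qquad
\int_\eta^{\mathcal E(\eta)}\frac{\omega^{-1}(s)}{s^2}\,ds=C_0 .
\end{equation}
Moreover, if $h\to0$ and $u_0\to v_0$ uniformly, with $K$ fixed, then $u\to v$ uniformly on $[0,T]\times\TT$.
\end{theorem}

The Osgood condition says precisely that $\mathcal E(\eta)\to0$ as $\eta\to0$. If $\omega(r)=\Lambda r$, then $\mathcal E(\eta)=e^{C_0\Lambda}\eta$.

\begin{corollary}[Lipschitz data]\label{cor:lip}
Let $v_0$ be Lipschitz, let $u_0$ take the values of $v_0$ at the cell centers, and let $0\le\tau\le h^2$.
\begin{enumerate}
\item Let $p=2$, and let $T_*\in(0,\infty]$ be the maximal existence time of the regular $1$-harmonic map flow $v$ from $v_0$. For every $T<T_*$,
\[
\sup_{t\le T}\|u(t)-v(t)\|=O(h^{1/3}).
\]
If $M$ has nonpositive sectional curvature, this holds for every $T$.
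\item Let $p=1$. If $(\TVF_1;v_0)$ has a solution $v$ on $[0,T]$ with a linear modulus, then
\[
\sup_{t\le T}\|u(t)-v(t)\|=O(h).
\]
For the Neumann problem, such a solution exists for every $T$ if $k=1$, if $M=S^1$, or if $M=SO(3)$ and $v_0=g_1(x_1)\cdots g_k(x_k)$. For any $k$ and $M$, it exists for some $T>0$ if $v_0\in C^\infty(\TT;M)$ and no $\partial_jv_0$ has a zero.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\|u_0-v_0\|_{L^\infty}=O(h)$ and $E_h(u_0)=O(1)$, so Theorem~\ref{thm:error} applies. By \cite[Theorems 1, 2, 4, 5]{GLM19}, every Lipschitz datum on a convex domain or a flat torus has a unique local regular solution, and this solution is global for nonpositively curved $M$. By \cite[Lemma 1.4]{GLM25}, on an interval the regular solution is global for every $M$, and $|\partial_xv(t)|\le|\partial_xv_0|$. For $k=1$ the flows with $p=1$ and $p=2$ coincide. The other existence statements are Proposition~\ref{prop:exist}.
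\end{proof}

\begin{remark}
The order $h$ is optimal, since a nonconstant Lipschitz map has $L^2$-distance at least a constant times $h$ from $H_h$. We do not claim that the order $h^{1/3}$ is optimal.
\end{remark}

\begin{remark}
Every $v_0\in C(\TT;M)\cap BV$ has uniform approximations $u_0\in M_h$ of bounded energy. Indeed, sample $v_0$ on a shifted lattice. The mean energy over all shifts is $E_h(v_0)\le C|Dv_0|(\TT)$. Hence Theorem~\ref{thm:error} also shows that $(\TVF_p;v_0)$ has at most one solution admitting an Osgood modulus. For Lipschitz solutions with $p=2$ this is \cite[Theorem 1]{GLM19}.
\end{remark}

Theorem~\ref{thm:error} rests on three estimates: uniform smallness (Proposition~\ref{prop:sup}), a weighted gradient estimate (Proposition~\ref{prop:weight}), and an evolutionary variational inequality (Proposition~\ref{prop:evi}). None of them uses the Osgood condition.

\subsubsection{Comparison maps and Caccioppoli inequalities}
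Let $q$ and $\phi\ge0$ be Lipschitz in $x$, and suppose that $|v-q|\le\mu\le\delta_0$ on the support of $\phi$. Testing \eqref{eq:weak} with $(v-q)\phi$ gives
\begin{equation}\label{eq:caccv}
\int\phi\,(v-q)\cdot\partial_tv+\frac12\int\phi|\nabla v|_p\le\int\phi|\nabla q|_p+C\mu|D\phi|(\TT).
\end{equation}
If $|v-q|\le\mu$ on all of $\TT$, mollification extends \eqref{eq:caccv} to bounded $\phi\ge0$ in $BV$.

\begin{lemma}[Comparison maps]\label{lem:q}
For $0<\mu\le\delta_0$ there is a smooth map $q_\mu\colon[0,T]\times\TT\to M$ with
\[
|q_\mu-v|\le\mu,\qquad|\nabla q_\mu|+\mu|\partial_tq_\mu|\le CL(\mu/10).
\]
The map $\hat q_\mu(t)\in M_h$ that takes the values of $q_\mu(t)$ at the cell centers satisfies
\[
|\hat q_\mu-v|\le\mu+k\omega(h),\qquad|\nabla_h\hat q_\mu|+\mu|\partial_t\hat q_\mu|\le CL(\mu/10).
\]
\end{lemma}

\begin{proof}
Put $a=\mu/10$ and $r=\omega^{-1}(a)\le1$. We first show that
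\begin{equation}\label{eq:timemod}
|v(t,x_0)-v(s,x_0)|\le4a\qquad\text{if }|t-s|\le cra .
\end{equation}
Let $q=v(s,x_0)$ and $\phi=(1-|x-x_0|/r)_+$. Suppose that $t>s$ is the first time at which $|v(t,x_0)-q|=4a$. On the support of $\phi$, the function $|v-q|$ is at most $a$ at time $s$, at least $3a$ at time $t$, and at most $5a$ in between. Integration of \eqref{eq:caccv} yields $4a^2\int\phi\le C(t-s)ar^{-1}\int\phi$. This proves \eqref{eq:timemod}.

Extend $v$ to be constant in time for $t<0$ and for $t>T$. Mollify it at scale $r$ in space and $cra$ in time. The result $\tilde v$ satisfies $|\tilde v-v|\le5a$, $|\nabla\tilde v|\le Ca/r$ and $|\partial_t\tilde v|\le C/r$. Since $a/r=L(a)$, its nearest point projection $q_\mu$ has the required properties. The bounds for $\hat q_\mu$ follow, because $\omega(\sqrt kh)\le k\omega(h)$.
\end{proof}

\begin{lemma}[Discrete Caccioppoli inequality]\label{lem:cacc}
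Let $0<\mu\le1\le\Lambda$. Let $q$ be an $M$-valued map, Lipschitz in $t$, with $|\nabla_hq|+\mu|\partial_tq|\le\Lambda$. Put $\xi=u-q$. For a.e.\ $t$ at which $|\xi|\le\delta_0$ on $\TT$,
\begin{equation}\label{eq:cacc}
\frac12\frac d{dt}\int(|\xi|-\mu)_+^2+c\int\Bigl(1-\frac\mu{|\xi|}\Bigr)_+|\nabla_hu|\le\frac{C\Lambda}\mu\int_{\{|\xi|>\mu\}}|\xi| .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=(1-\mu/|\xi|)_+$, $V=\rho\,\pi_u\xi$ and $S=\{|\xi|>\mu\}$. By \eqref{eq:point},
\[
\frac12\frac d{dt}\int(|\xi|-\mu)_+^2=\int\rho\,\xi\cdot(\partial_tu-\partial_tq)\le-B(V)+\frac{C\Lambda}\mu\int_S|\xi| .
\]
It therefore suffices to prove
\begin{equation}\label{eq:BV}
B(V)\ge c\int\rho|\nabla_hu|-C\Lambda|S| .
\end{equation}

Fix $x$ and $b$, and let $\hat z$ be a unit vector with $[y]=|[y]|\hat z$. We claim that
\begin{equation}\label{eq:edge}
\hat z\cdot[V]\ge\tfrac14\rho\,|[y]|-C\Lambda h .
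\end{equation}
We have $|[y]-[u]|\le Ch$. The map $\xi\mapsto\rho\xi$ is $1$-Lipschitz, so $|[V]|\le C(|[u]|+\Lambda h)$. Hence \eqref{eq:edge} holds if $|[u]|\le\Lambda h$.

Suppose that $|[u]|>\Lambda h$. Since $\rho$ increases with $|\xi|$,
\[
[\xi]\cdot[\rho\xi]=\tfrac12(\rho+\rho')|[\xi]|^2+\tfrac12[\rho]\,[\,|\xi|^2]\ge\tfrac12(\rho+\rho')|[\xi]|^2 .
\]
As $|[\xi]-[u]|\le\Lambda h$, it follows that $[u]\cdot[\rho\xi]\ge\frac12(\rho+\rho')|[u]|^2-C\Lambda h|[u]|$. By \eqref{eq:geom},
\[
\bigl|[u]\cdot[\rho\,\pi_u^\perp\xi]\bigr|\le C_M\delta_0(\rho+\rho')|[u]|^2\le\tfrac14(\rho+\rho')|[u]|^2 .
\]
Thus $[u]\cdot[V]\ge\frac14\rho|[u]|^2-C\Lambda h|[u]|$. Finally, $\bigl||[u]|\hat z-[u]\bigr|\le Ch$ and $|[V]|\le C|[u]|$. Division by $|[u]|$ gives \eqref{eq:edge}.

Equality in H\"older's inequality in \eqref{eq:z} shows that $\sigma_jz_j^\sigma=|z_j^\sigma|\hat z$, with $\hat z$ as above for $b=\sigma_jhe_j$. It also shows that $\sum_j|z_j^\sigma||(D^\sigma y)_j|=|D^\sigma y|_p$. Therefore
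\[
z^\sigma\cdot D^\sigma V\ge\tfrac14\rho|D^\sigma y|_p-C\Lambda\ge\tfrac14\rho|D^\sigma u|_p-C\Lambda .
\]
Both $D^\sigma V$ and $\rho$ vanish outside $S\cup\bigcup_b(S-b)$. Integrating over this set and summing over $\sigma$ proves \eqref{eq:BV}.
\end{proof}

\subsubsection{Uniform smallness and weighted gradient estimate}

\begin{proposition}[Uniform smallness]\label{prop:sup}
For $0<\mu\le\delta$ there is $\kappa>0$, depending only on $\mu,\omega,k,M,T,K$, with the following property. Let $t_*\le T$, and suppose that $|w|\le\delta$ on $[0,t_*]\times\TT$. If
\[
h\le\kappa,\qquad\|w(0)\|_{L^\infty}\le\mu,\qquad\sup_{t\le t_*}\|w(t)\|\le\kappa,
\]
then $|w|\le6\mu$ on $[0,t_*]\times\TT$.
\end{proposition}

\begin{proof}
We may assume that $k\omega(h)\le\mu$. The piecewise constant map $\xi=u-\hat q_\mu$ satisfies $|\xi-w|\le2\mu$. Hence $|\xi|\le\delta_0$ and $|\xi(0)|\le3\mu$. For $i\ge0$ put
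\[
\mu_i=(4-2^{-i})\mu,\qquad
Y_i=\bigl|\{(t,x):t\le t_*,\ |\xi|>\mu_i\}\bigr|,\qquad
f=\Bigl(|\xi|-\frac{\mu_i+\mu_{i+1}}2\Bigr)_+ .
\]
Constants $C_\mu$ may also depend on $\mu$ and $\omega$, but not on $i$ or $h$.

On $\{f>0\}$ we have $1-\mu_i/|\xi|\ge2^{-i-4}$ and $|\nabla_hf|\le|\nabla_hu|+C_\mu$. Lemma~\ref{lem:cacc} at the level $\mu_i$, together with \eqref{eq:supp}, gives
\[
\sup_{t\le t_*}\int f^2\le C_\mu Y_i,\qquad\int_0^{t_*}\!\!\int(|\nabla_hf|+f)\le C_\mu2^iY_i .
\]
By H\"older's inequality and the embedding $BV\subset L^{k/(k-1)}$, where the last space is $L^\infty$ if $k=1$,
\[
\int f^{1+2/k}\le C\Bigl(\int f^2\Bigr)^{1/k}\int(|\nabla_hf|+f).
\]
Since $f\ge2^{-i-2}\mu$ where $|\xi|>\mu_{i+1}$, we obtain $Y_{i+1}\le C_\mu16^iY_i^{1+1/k}$. If $C_\mu Y_0^{1/k}\le16^{-k}$, induction gives $Y_i\le16^{-ki}Y_0\to0$. This condition holds for small $\kappa$, because $Y_0\le T\kappa^2/\mu^2$. By continuity in time, $|\xi|\le4\mu$ for all $t\le t_*$.
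\end{proof}

\begin{proposition}[Weighted gradient estimate]\label{prop:weight}
Suppose that $|w|\le\delta$ on $[t_1,t_2]\times\TT$. For every $a\ge\omega(h)$,
\begin{equation}\label{eq:weight}
\int_{t_1}^{t_2}\!\!\int|w|^2\bigl(|\nabla_hu|+|\nabla v|\bigr)\le C\mathcal R,\qquad
\mathcal R:=a^2+\|w(t_1)\|^2+L(a)\int_{t_1}^{t_2}\|w\|^2dt .
\end{equation}
\end{proposition}

\begin{proof}
Write $S_\mu=\{x:|w(t,x)|>\mu\}$. For $\mu_0,\lambda>0$,
\begin{equation}\label{eq:cake}
\frac{|w|^2}{2\lambda^2}-\frac{\mu_0^2}2\le\int_{\{\mu_0<\mu<\delta\}}\mu\,1_{S_{\lambda\mu}}\,d\mu\le\frac{|w|^2}{2\lambda^2},
\end{equation}
where the first inequality requires $\lambda\ge1$.

\emph{Step 1: the discrete gradient.} Let $20a<\mu<\delta$. Apply Lemma~\ref{lem:cacc} with $q=q_{\mu/2}$ and $\Lambda=CL(a)$. The set $\{|\xi|>\mu\}$ lies in $S_{\mu/2}$, where $|\xi|\le2|w|$. Also $(|\xi|-\mu)_+\le|w|$, and $1-\mu/|\xi|\ge\frac12$ on $S_{3\mu}$. Hence
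\[
\int_{t_1}^{t_2}\!\!\int_{S_{3\mu}}|\nabla_hu|\le C\|w(t_1)\|^2+\frac{CL(a)}\mu\int_{t_1}^{t_2}\!\!\int_{S_{\mu/2}}|w| .
\]
Multiply by $\mu$ and integrate in $\mu$. By \eqref{eq:cake} and \eqref{eq:energy}, we get $\int_{t_1}^{t_2}\!\int|w|^2|\nabla_hu|\le C\mathcal R$.

\emph{Step 2: the continuum gradient.} Let $\beta\in(0,\frac12]$ be a number to be chosen; the constants $C$ below do not depend on it. Let $10ka/\beta<\mu<\delta$. Put $q=q_{\beta\mu}$ and $\hat q=\hat q_{\beta\mu}$, so that $|v-q|\le\beta\mu$ and $|v-\hat q|\le\mu$. Fix a smooth $\chi\colon\RR^\ell\to[0,1]$ that vanishes on the ball of radius $2$ and equals $1$ outside the ball of radius $3$. Set
\[
A=\tfrac12|v-q|^2,\qquad
\phi=\chi\Bigl(\frac{u-\hat q}\mu\Bigr),\qquad
F=\frac A\mu\,\pi_u(\nabla\chi)\Bigl(\frac{u-\hat q}\mu\Bigr).
\]
Then $1_{S_{4\mu}}\le\phi\le1_{S_\mu}$, and $F$ vanishes outside $S_\mu$. The time derivatives of $q$ and $\hat q$ are bounded by $CL(a)/(\beta\mu)$. With \eqref{eq:point} this gives
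\[
\frac d{dt}\int A\phi\le\int\phi\,(v-q)\cdot\partial_tv-B(F)+CL(a)|S_\mu| .
\]
Since $A\le\beta^2\mu^2$ and $|[A]|\le\beta\mu(|[v]|+|[q]|)$, we have
\[
\mu|\nabla_h\phi|+|\nabla_hF|\le C\beta|\nabla_hv|+C\bigl(|\nabla_hu|+L(a)\bigr).
\]
Now \eqref{eq:caccv}, \eqref{eq:B} and \eqref{eq:supp} yield
\begin{equation}\label{eq:levelv}
\frac d{dt}\int A\phi+\frac12\int_{S_{4\mu}}|\nabla v|\le C\beta\int_{S_\mu}|\nabla_hv|+C\int_{S_\mu}\bigl(|\nabla_hu|+L(a)\bigr).
\end{equation}

To estimate the difference quotients of $v$, fix $b$ and $x\in S_\mu$. If $|[u]|\ge\omega(h)$, then $|[v]|\le|[u]|$. Otherwise the segment from $x$ to $x+b$ lies in $S_{\mu/2}$, because $u$ takes only the values $u(x)$ and $u(x+b)$ on it and $2\omega(h)\le\mu/2$. In that case we bound $|[v]|$ by the integral of $|\nabla v|$ over the segment. Consequently
\[
\int_{S_\mu}|\nabla_hv|\le\int_{S_\mu}|\nabla_hu|+C\int_{S_{\mu/2}}|\nabla v| .
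\]

Insert this into \eqref{eq:levelv} and integrate in time, using $0\le\int A\phi\le\|w\|^2$. Then multiply by $\mu$ and integrate in $\mu$. By \eqref{eq:cake}, \eqref{eq:K} and Step 1,
\[
\int_{t_1}^{t_2}\!\!\int|w|^2|\nabla v|\le C\beta\int_{t_1}^{t_2}\!\!\int|w|^2|\nabla v|+C\beta^{-2}a^2+C\mathcal R .
\]
The left side is finite. Choosing $\beta$ with $C\beta\le\frac12$ completes the proof.
\end{proof}

\subsubsection{Evolutionary variational inequality}
If $p=1$, let $\nu$ be the Dirac mass at $0$. If $p=2$, let $\nu$ be the probability measure whose density is a standard even mollifier of radius $\eps$. Put
\[
Jf=\int f(\cdot+\zeta)\,d\nu(\zeta),\qquad v_\zeta=v(\cdot+\zeta),\qquad Q(t)=\frac12\int\|u-v_\zeta\|^2d\nu(\zeta).
\]
For a.e.\ $t$ we have the consistency estimates
\begin{equation}\label{eq:cons}
E_h(Jv)\le TV_p(v)+C\eps^2,\qquad TV_p(Jy)\le E_h(y)+C\eps^2 .
\end{equation}
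For $p=1$ they hold without the error terms. For $p=2$, the operator $J$ does not increase $E_h$ or $TV_2$, by Jensen's inequality. Moreover
\[
|E_h(Jf)-TV_2(Jf)|\le Ch\|\nabla^2Jf\|_{L^1}\le C(h/\eps)|Df|(\TT),
\]
and $h/\eps=\eps^2$. This proves \eqref{eq:cons}.

\begin{proposition}\label{prop:evi}
Put $g=1+\|W\|^2+\|\partial_tv\|^2$. For a.e.\ $t$,
\begin{equation}\label{eq:evi}
\frac{dQ}{dt}\le C\int|w|^2(1+|\nabla_hu|)+C\int\Bigl(\int|u-v_\zeta|^2|\nabla v_\zeta|\Bigr)d\nu(\zeta)+C\omega(\eps)^2g .
\end{equation}
\end{proposition}

\begin{proof}
We use $h\le\eps\le\omega(\eps)$ throughout. Since $\nu$ is even, \eqref{eq:point} gives
\[
\frac{dQ}{dt}=\inner{\partial_tu}{u-Jv}+\inner{\partial_tv}{v-Ju}\le\mathbf I+\mathbf{II}+Ch^2g,
\]
where $\mathbf I=\inner W{y-Jv}$ and $\mathbf{II}=\inner{\partial_tv}{v-Jy}$.

We begin with $\mathbf I$. Let
\[
R=\uu+\pi_{\uu}(Jv-\uu)=Jv+\pi_{\uu}^\perp(\uu-Jv).
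\]
Then $\pi_{\uu}(y-Jv)=y-R$, so \eqref{eq:B} gives
\begin{equation}\label{eq:I}
\mathbf I=B(y+R)-2B(y)\le E_h(y+R)-2E_h(y).
\end{equation}
Put $r=|w|+\omega(\eps)$. Fix $x$ and $b$, and write $s=r+r'$ and $d=|[\uu]|$. We claim that
\begin{equation}\label{eq:edge2}
|[y+R]|\le|[y]|+|[Jv]|+Cs^2d+Cs|[X]| .
\end{equation}
We have $d\le Cs$ and $|\uu-Jv|\le Cr$. Averaging \eqref{eq:geom} with respect to $\nu$ gives $|\pi_{\uu}^\perp(\uu-Jv)|\le Cr^2$. With $\pi=\pi_{\uu(x)}$ and $\pi'=\pi_{\uu(x+b)}$, the two formulas for $R$ give
\[
\pi[R]=\pi[Jv]+\pi(\pi')^\perp(\uu-Jv)',\qquad
\pi^\perp[R]=\pi^\perp[\uu]+\pi^\perp\pi'(Jv-\uu)' .
\]
The operators $\pi(\pi')^\perp$ and $\pi^\perp\pi'$ have norm at most $Cd$. Hence
\[
|\pi[R]-\pi[Jv]|\le Cs^2d,\qquad|\pi^\perp[R]|\le Csd .
\]
If $d\le2|[X]|$, then \eqref{eq:edge2} follows from the triangle inequality. Otherwise $|[y]|\ge d/2>0$. Since $|\pi^\perp[y]|\le Csd+|[X]|$, we have
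\[
\bigl|[y]+\pi[Jv]+\pi^\perp[R]\bigr|^2\le\bigl(|[y]|+|[Jv]|\bigr)^2+Csd\bigl(sd+|[X]|\bigr).
\]
The inequality $\sqrt{\alpha^2+\beta}\le\alpha+\beta/(2\alpha)$, with $\alpha\ge d/2$, now gives \eqref{eq:edge2}.

Take the $\ell^p$-norm of \eqref{eq:edge2} over the directions $b=\sigma_jhe_j$, integrate, and use \eqref{eq:I}. This gives
\[
\mathbf I\le E_h(Jv)-E_h(y)+C\int r^2|\nabla_h\uu|+Ch^{-1}\|r\|\,\|X\| .
\]
Here $|\nabla_h\uu|\le|\nabla_hu|+C$ and $h^{-1}\|X\|\le h\|W\|$. By \eqref{eq:energy},
\begin{equation}\label{eq:I2}
\mathbf I\le E_h(Jv)-E_h(y)+C\int|w|^2(1+|\nabla_hu|)+C\omega(\eps)^2g .
\end{equation}

For $\mathbf{II}$, test \eqref{eq:weak} with $v-Jy$. If $p=1$, first mollify $y$ and then pass to the limit. Since $\mathbf n$ is normal,
\[
\mathbf{II}\le TV_p(Jy)-TV_p(v)+C\int|\nabla v|\,|\pi_v^\perp(v-Jy)| .
\]
The $M$-valued map $\Exp_{\uu}X$ is within $Ch^2$ of $y$ and within $Ch$ of $u$. So \eqref{eq:geom} gives
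\[
|\pi_v^\perp(v-Jy)|(x)\le C\int|v(x)-u(x-\zeta)|^2d\nu(\zeta)+Ch^2 .
\]
Substitute $x+\zeta$ for $x$ in the resulting integral and add \eqref{eq:I2}. By \eqref{eq:cons}, the four energy terms sum to at most $C\eps^2$. This proves \eqref{eq:evi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Let $\delta_1=\delta/24$ and $\eta_0\le\delta/2$. Note that $h\le\omega(\eps)\le\eta_0$. The function $t\mapsto\|w(t)\|_{L^\infty}$ is continuous. Let $t_*\in(0,T]$ be the largest time such that it is at most $\delta/2$ on $[0,t_*]$.

For $|\zeta|\le\eps$, the translate $v_\zeta$ is a solution with modulus $\omega$ that satisfies \eqref{eq:K}, and $|v_\zeta-v|\le\omega(\eps)\le\delta/2$. Thus Proposition~\ref{prop:weight} applies on $[0,t_*]$ to each $v_\zeta$ as well as to $v$. Integrate \eqref{eq:evi}, using $\int_0^Tg\,dt\le C$ and $\bigl|\sqrt{2Q}-\|w\|\bigr|\le C\omega(\eps)$. For $a\ge\omega(\eps)$ and $0\le t_1\le t_2\le t_*$ we obtain
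\[
\|w(t_2)\|^2\le C\bigl(a^2+\|w(t_1)\|^2\bigr)+CL(a)\int_{t_1}^{t_2}\bigl(a^2+\|w\|^2\bigr)dt .
\]
By Gronwall's inequality there is $C_*=C_*(k,M,T,K)\ge2$ such that
\begin{equation}\label{eq:double}
\|w(t_1)\|\le a\quad\text{and}\quad t_2-t_1\le1/L(a)\qquad\Longrightarrow\qquad\|w(t_2)\|\le C_*a .
\end{equation}

Put $a_i=C_*^i\eta$ and $s_i=\sum_{j<i}1/L(a_j)$. By \eqref{eq:double} and induction, $\|w\|\le a_i$ on $[0,\min\{s_i,t_*\}]$. Let $i$ be the first index with $s_i\ge T$; it exists because $L$ is nonincreasing. Since $L\ge1$,
\[
\int_\eta^{a_i}\frac{ds}{sL(s)}\le\log C_*\sum_{j=1}^i\frac1{L(a_j)}\le(T+2)\log C_*=:C_0 .
\]
Hence $\sup_{t\le t_*}\|w(t)\|\le a_i\le\mathcal E(\eta)$.

By the Osgood condition, we can choose $\eta_0$ so small that $\mathcal E(\eta_0)$ is below the constant $\kappa$ of Proposition~\ref{prop:sup} for $\mu=\delta_1$. That proposition gives $|w|\le\delta/4$ on $[0,t_*]$. By maximality $t_*=T$, which proves \eqref{eq:error}. Uniform convergence follows from \eqref{eq:error} and Proposition~\ref{prop:sup} with arbitrarily small $\mu$.
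\end{proof}

\section{Counterexample to convergence}\label{sec:counter}

In this section we consider the Neumann problem on $\Omega$. We assume that some geodesic of $M$ is a round circle in $\RR^\ell$. This holds for all spheres and for $SO(3)\subset\RR^{3\times3}$.

\begin{theorem}[Sharpness of the Osgood condition]\label{thm:sharp}
Let $k\ge1$, and let $\omega$ be a modulus that is not Osgood. There exist a solution $v$ of $(\TVF_1;v_0)$ with modulus $\omega$ on an interval $[0,T]$, mesh sizes $h_n\to0$, and data $u_{0,n}\in M_{h_n}$ with the following properties.
\begin{enumerate}
\item The data $u_{0,n}$ have bounded energy and converge uniformly to $v_0$.
\item Let $u_n$ solve the GK model with datum $u_{0,n}$. For every $t\in(0,T]$, no subsequence of $u_n(t)$ converges in $L^2$ to a continuous map.
\end{enumerate}
If $\omega(r)=r^\gamma+r$ with $0<\gamma<1$, then $u_{0,n}$ can be chosen to take the values of $v_0$ at the cell centers.
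\end{theorem}

Theorems~\ref{thm:error} and \ref{thm:sharp} and Proposition~\ref{prop:exist}(1) combine as follows.

\begin{corollary}
Let $M=S^1$ and $k\ge1$. A modulus $\omega$ is Osgood if and only if the following holds. For every $v_0\in W^{1,1}(\Omega;S^1)$ with modulus $\omega$, and all discrete data of bounded energy converging uniformly to $v_0$ as $h\to0$, the GK solutions converge uniformly on bounded time intervals to a solution of $(\TVF_1;v_0)$.
\end{corollary}

\subsection{Setup}
After a rigid motion and a dilation, the circle is $\Gamma(\theta)=(\cos\theta,\sin\theta,0,\dots,0)$. The dilation only rescales time and multiplies moduli by a constant. Since $\Gamma$ is a geodesic, $\Gamma''$ is normal to $M$. All maps below depend only on $t$ and $x=x_1$, and the fluxes in the other directions are zero. Primes now denote derivatives.

Let $f\colon[0,1]\to[0,\frac12]$ be continuous and nondecreasing, with $f(0)=0$. Assume that $f(x)/x$ is positive and nonincreasing on $(0,1]$, and that
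\[
t_f(x):=\int_0^x\frac{dr}{f(r)}<\infty .
\]
Such an $f$ is subadditive and absolutely continuous. Extend it to $[-1,1]$ as an odd function, and put $T=f(\frac12)/8<\int_0^1f$.

\subsubsection{The continuum solution}
Define $m(t)\in(0,f(1)]$ by $\int_0^1(f-m(t))_+dx=t$, and put
\begin{equation}\label{eq:cont}
v=\Gamma(\Theta),\qquad\Theta(t,x)=\max\{-m(t),\min\{f(x),m(t)\}\}.
\end{equation}
The function $m$ is continuous and convex. For a.e.\ $t$ we have $m'=-1/l$, where $l(t)$ is the length of $\{x\in(0,1):f>m(t)\}$. The function $\zeta=\min\{1,(1-|x|)/l\}$ satisfies $\partial_t\Theta=\partial_x\zeta$. It vanishes at $x=\pm1$ and equals $1$ where $\partial_x\Theta\ne0$. Also $\int_{-1}^1|\partial_t\Theta|^2dx=2|m'|$ is integrable in time. So $v$ is a solution with $Z_1=\zeta\,\Gamma'(\Theta)$.

\subsubsection{The discrete solution}
Let $N=1/h$ be even and let $h\le\lambda\le\frac12$. Put $x_j=jh$, and let $\theta_i$ be the angle on the cell $(x_{i-1},x_i)$. We start from
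\begin{equation}\label{eq:datum}
\theta_i^0=-\theta_{1-i}^0=f\bigl(\max\{(i-\tfrac12)h,\lambda\}\bigr),\qquad1\le i\le N .
\end{equation}
Call a node $x_j$, $|j|<N$, \emph{open} if $d_j:=\theta_{j+1}-\theta_j>0$. Put $F_j=1-\cos(d_j/2)$ at open nodes and $F_{\pm N}=1$. Define $F_j$ at the remaining nodes by linear interpolation, and solve
\begin{equation}\label{eq:ode}
h\theta_i'=F_{i-1}-F_i .
\end{equation}
Two cells joined by a closed node have the same velocity, so closed nodes stay closed. When some $d_j$ reaches $0$, we close that node and restart; this happens finitely often. The angles remain odd and nondecreasing in space. Moreover $\theta_N$ does not increase, so $|\theta_i|\le\frac12$ and $0\le F_j\le1$.

The map $u=\Gamma(\theta)$ solves the GK model. Indeed, at an open node the flux is the unit chord. Its tangential projection at either end is $\cos(d_j/2)\,\Gamma'=(1-F_j)\Gamma'$. At a closed node we choose the admissible flux $(1-F_j)\Gamma'(\theta_j)$. The GK equation then reduces to \eqref{eq:ode}. By uniqueness, $u$ is the GK solution with datum $\Gamma(\theta^0)$.

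\subsection{Growth of the central jump}

\begin{proposition}\label{prop:jump}
Assume that
\begin{equation}\label{eq:H}
h\exp\bigl(17\,t_f(x)f(x)/x\bigr)\le x/8\qquad\text{for }\lambda/2\le x\le1/2 .
\end{equation}
For every $t\in(0,T]$ there is $c(t)>0$, depending only on $f$ and $t$, such that $\theta_1(t)\ge c(t)$.
\end{proposition}

\begin{proof}
Write $a=\theta_1$. Let $U(t,\cdot)\ge0$ be the piecewise linear function with nodal values $U_j=\int_0^tF_j\,ds$. Then \eqref{eq:ode} reads
\begin{equation}\label{eq:mass}
\theta=\theta^0-\partial_xU .
\end{equation}

\emph{Step 1: the other jumps stay small.} Let $x=x_j\in(0,\frac12]$ be open at a time $t\le17t_f(x)$. We show that
\begin{equation}\label{eq:small}
U_j(t)\le xf(x)/512,\qquad d_j(t)\le f(x)/4 .
\end{equation}
The node is open on all of $[0,t]$. In particular $x>\lambda-h/2\ge\lambda/2$. Put $P=f(x)/x$. The monotonicity of $f(s)$ and of $f(s)/s$ gives $|f(s)-f(x)|\le P|s-x|$ on $[0,1]$. Hence
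\[
|\theta^0(s)-f(x)|\le P\bigl(|s-x|+h/2\bigr)\qquad\text{for }0<s<1 .
\]
Let $0<r\le x$. Since $\theta$ is nondecreasing and $U\ge0$, \eqref{eq:mass} gives
\[
rd_j\le\int_x^{x+r}\theta-\int_{x-r}^x\theta\le Pr(r+h)+2U_j .
\]
As long as $U_j\le Px^2/2$, we may take $r=\sqrt{2U_j/P}$ and obtain $d_j\le Ph+2\sqrt{2PU_j}$. Then $U_j'\le d_j^2/8\le P^2h^2/4+2PU_j$, and so
\[
U_j\le\tfrac18Ph^2e^{2Pt},\qquad d_j\le2Phe^{Pt}.
\]
By \eqref{eq:H}, $he^{Pt}\le x/8$. Thus $U_j$ does not reach $Px^2/2$ on $[0,t]$, and \eqref{eq:small} follows.

\emph{Step 2: the central jump grows.} In the situation of Step 1, suppose also that $x$ is the first open node to the right of $0$. Then $\theta=a$ on $(0,x)$. Since $\theta_i^0\ge P(i-\frac12)h$ for $1\le i\le j$, \eqref{eq:mass} and \eqref{eq:small} give
\[
xa=\int_0^x\theta^0+U_0-U_j\ge\tfrac12xf(x)-\tfrac1{512}xf(x).
\]
Hence $a\ge f(x)/4\ge d_j$. The node $0$ is therefore open, with $d_0=2a\le1$. We conclude that
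\begin{equation}\label{eq:grow}
f(x)\le4a,\qquad xa'=F_0-F_j\ge\cos(a/2)-\cos a\ge a^2/4,
\end{equation}
where the second relation holds except at the restarting times.

\emph{Step 3: a node $x_j\in(0,\frac12]$ is closed at all times $t>16t_f(x_j)$.} We use induction on $j$. Suppose that $x_j$ is open at a time $t\le17t_f(x_j)$. For $s\le t$, let $\bar x(s)\le x_j$ be the first open node to the right of $0$. Then $s\le17t_f(\bar x(s))$, either by the induction hypothesis or because $\bar x(s)=x_j$. So \eqref{eq:grow} applies at time $s$ with $x=\bar x(s)$. It shows that $a$ increases and that
\[
1\le\frac{4a'}{a^2}\,\bar x(s)\le\frac{4a'}{a^2}\,\bigl|\{r\in(0,x_j):f(r)\le4a\}\bigr| .
\]
Integration over $[0,t]$ gives
\[
t\le4\int_0^{x_j}\!\int_{f(r)/4}^\infty\frac{da}{a^2}\,dr=16\,t_f(x_j).
\]
Since closed nodes stay closed, this proves the claim.

\emph{Step 4: conclusion.} Given $t\in(0,T]$, choose $r\in(0,\frac12]$ with $16t_f(r)<t$. If some node in $(0,\frac12]$ is open at time $t$, let $x$ be the first one. By Step 3, $t\le16t_f(x)$, so $x>r$. Then \eqref{eq:grow} gives $a\ge f(r)/4$. Otherwise $\theta=a$ on $(0,\frac12)$. Since $U\le t$, \eqref{eq:mass} gives $a/2\ge f(\frac12)/4-t\ge f(\frac12)/8$. In both cases $a\ge f(r)/4=:c(t)$.
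\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $f=c_1\omega$ on $[0,1]$. If $c_1>0$ is small, then $f\le\frac12$ and the solution \eqref{eq:cont} has modulus $\omega$. We have $t_f<\infty$ because $\omega$ is not Osgood. Choose $\lambda_n\to0$, and then choose $h_n$ so small that \eqref{eq:H} holds. The data \eqref{eq:datum} are monotone and converge uniformly to $f$, which gives (1).

By Proposition~\ref{prop:jump}, the second component of $u_n(t)$ is at least $\sin c(t)$ for $x_1>0$ and at most $-\sin c(t)$ for $x_1<0$. These bounds pass to any $L^2$-limit, which gives (2).

For the last assertion, fix $\alpha\in(\gamma,1)$ and put $N_0=16e^{17/(1-\alpha)}$ and $h_n=2^{-n^2}$. Define
\[
G=(0,1]\setminus\bigcup_{n\ge1}[h_n/2,N_0h_n],\qquad
f(x)=c_1\exp\Bigl(-\alpha\int_x^11_G(r)\frac{dr}r\Bigr).
\]
At most $\sqrt{\log_2(N_0/x)}$ of the removed intervals meet $(x,1)$, and each has logarithmic length $\log(2N_0)$. So $f(x)/(c_1x^\gamma)$ is bounded, and \eqref{eq:cont} has modulus $r^\gamma+r$ if $c_1$ is small. The function $f(x)/x^\alpha$ is nonincreasing, whence $t_f(x)f(x)/x\le1/(1-\alpha)$. Thus \eqref{eq:H} holds with $h=h_n$ and $\lambda=N_0h_n$ for all large $n$. Since $f$ is constant on $[h_n/2,N_0h_n]$, the datum \eqref{eq:datum} consists of the values of $f$ at the cell centers.
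\end{proof}

\begin{remark}
For data depending only on $x_1$, the schemes with $p=1$ and $p=2$ coincide, and \eqref{eq:cont} solves both continuum flows. By \cite[Theorem 1]{GSTU}, the scheme converges to the GK model as $\tau\to0$ on each fixed mesh. Hence Theorem~\ref{thm:sharp} also holds for both fully discrete schemes, with sufficiently small steps $\tau_n\in(0,h_n^2]$.
\end{remark}

\appendix
\section{About existence for the anisotropic flow}\label{sec:exist}

\begin{proposition}\label{prop:exist}
The problem $(\TVF_1;v_0)$ has a solution in each of the following cases.
\begin{enumerate}
\item $M=S^1$, and $v_0\in W^{1,1}(\Omega;S^1)$ has modulus $\omega$. The solution is global, and a constant multiple of $\omega$ is a modulus for it.
\item $M=SO(3)$, and $v_0=g_1(x_1)\cdots g_k(x_k)$ with Lipschitz maps $g_j\colon[-1,1]\to SO(3)$. The solution is global and has a linear modulus.
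\item $v_0\in C^\infty(\TT;M)$, and no $\partial_jv_0$ has a zero. The solution exists for a short time and has a linear modulus.
\end{enumerate}
\end{proposition}

The data in (3) form an open subset of $C^\infty(\TT;M)$. By transversality this set is dense if $\dim M>k$, for example if $M=SO(3)$ and $k=2$.

\begin{proof}
(1) Write $v_0=\Gamma(\theta_0)$ on $\Omega$ and reflect $\theta_0$ to $\TT$. Then $\theta_0\in W^{1,1}$, and a multiple of $\omega$ is a modulus for it. Let $\theta(t)=S(t)\theta_0$ be the $L^2$-gradient flow of the convex functional $TV_1$ on scalar functions. It satisfies $\partial_t\theta\in L^2$ and $TV_1(\theta(t))\le TV_1(\theta_0)$.

The operator $\partial TV_1$ is completely accretive \cite{BC,Mo}. Thus $S(t)$ is an $L^\infty$-contraction, and
\[
\int\Phi\bigl(S(t)f-S(t)g\bigr)\le\int\Phi(f-g)
\]
for every convex $\Phi\ge0$ with $\Phi(0)=0$. Apply this to $\theta_0$ and its translates. The $L^\infty$-contraction shows that the modulus is preserved, so $\theta$ is continuous. By the de la Vall\'ee Poussin criterion, the difference quotients of $\theta(t)$ are equi-integrable, so $\theta(t)\in W^{1,1}$.

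The inclusion $-\partial_t\theta\in\partial TV_1(\theta)$ means that $\partial_t\theta=\dv\zeta$ with $|\zeta_j|\le1$ and $\int\zeta\cdot\nabla\theta=TV_1(\theta)$. Hence $v=\Gamma(\theta)$ is a solution with $Z_j=\zeta_j\Gamma'(\theta)$.

(2) Let $g_j(t,x_j)$ be the global one-dimensional regular solutions of \cite[Lemma 1.4]{GLM25}, with fluxes $z_j$. Put $v=g_1\cdots g_k$ and $Z_j=g_1\cdots g_{j-1}z_jg_{j+1}\cdots g_k$. Left and right multiplications by rotations are linear isometries of $\RR^{3\times3}$ that preserve $SO(3)$. Therefore $Z$ is admissible in Definition~\ref{def:sol}, and
\[
\sum_j\pi_v\partial_jZ_j=\sum_jg_1\cdots(\partial_tg_j)\cdots g_k=\partial_tv .
\]

(3) For $0<\kappa\le1$ put $F(\xi)=\xi/|\xi|+\kappa\xi$, and consider
\[
\partial_tv=\pi_v\sum_j\partial_jF(\partial_jv)=\sum_j\partial_jF(\partial_jv)+G(v,\nabla v).
\]
Here $G(m,A)=-\sum_j\mathrm{II}_m(\pi_mA_j,\pi_mF(A_j))$, where $\mathrm{II}$ is the second fundamental form. Thus $G(m,A)$ is normal to $M$ at $m$. The matrix $DF$ is symmetric and $DF\ge\kappa I$, so the system is strictly parabolic while no $\partial_jv$ vanishes.

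Fix $s=k+6$. By the standard theory (\cite[Chapter 15]{Tay}; see \cite[Section 3.2]{GLM19} for the treatment of the constraint), a smooth $M$-valued solution exists as long as
\[
\mathcal N:=\|v\|_{H^s}+\sum_j\bigl\|\,|\partial_jv|^{-1}\bigr\|_{L^\infty}
\]
stays finite. Below, ``bounded'' means bounded in terms of $\mathcal N$, uniformly in $\kappa$.

Fix $i$ and $j$, and put $A=DF(\partial_jv)$ and $\psi=\partial_i^{s-1}\partial_jv$. By the chain rule,
\[
\partial_i^sF(\partial_jv)=A\partial_i\psi+s(\partial_iA)\psi+R,
\]
where $R$ involves derivatives of $v$ of order at most $s-1$. By the Sobolev embedding, $R$ is bounded in $H^1$. As $A$ is symmetric, integration by parts gives
\[
\int\partial_i^sv\cdot\partial_j\partial_i^sF(\partial_jv)=-\int\partial_i\psi\cdot A\partial_i\psi+\frac s2\int\psi\cdot(\partial_i^2A)\psi+\int\psi\cdot\partial_iR .
\]
The first term on the right is nonpositive and the others are bounded.

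Next, $\partial_i^sG$ equals $\sum_j(\partial G/\partial A_j)\,\partial_j\partial_i^sv$ up to terms bounded in $L^2$. This leading term is normal to $M$, so in its product with $\partial_i^sv$ we may replace $\partial_i^sv$ by $\pi_v^\perp\partial_i^sv$. Differentiating $\pi_v^\perp\partial_iv=0$ a total of $s-1$ times shows that $\pi_v^\perp\partial_i^sv$ is bounded in $H^1$. An integration by parts in $x_j$ now shows that $\int\partial_i^sv\cdot\partial_i^sG$ is bounded.

Hence $\frac d{dt}\sum_i\|\partial_i^sv\|^2$ is bounded from above. Also $\|\partial_t\nabla v\|_{L^\infty}$ is bounded. Therefore $\mathcal N$ stays below a fixed constant on a time interval independent of $\kappa$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];C^2)$ as $\kappa\to0$. The limit is a solution with $Z_j=\partial_jv/|\partial_jv|$.
\end{proof}

\end{document}
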